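# A geometric-series proof of the Thapper–Živný theorem on weighted clones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thapper and Živný proved that every weighted clone that is a rigid core and has a positive weighting contains a weighting of one of five special kinds. Their proof removes Pixley operations and semiprojections by two separate linear programming duality arguments, and then adjusts the remaining weights. We give a short proof from the definitions. Both kinds of operation are removed at once, by multiplying a weighting by a geometric series.

## 1. The theorem

Let $D$ be a finite set with at least two elements, two of which we call $0$ and $1$. A *clone* $C$ is a set of finitary operations on $D$ that contains the projections $e_i$ and is closed under composition.

A $k$-ary *weighting* of $C$ is a formal sum $\omega=\sum_f\omega(f)\,f$ over the $k$-ary operations $f\in C$, with rational coefficients that sum to zero and are negative only at projections. Its *support* is $\{f:\omega(f)>0\}$. It is *positive* if its support contains a non-projection.

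For $g_1,\dots,g_k\in C$ of equal arity, the *superposition* is the formal sum
$$\omega[g_1,\dots,g_k]=\sum_f\omega(f)\,f(g_1,\dots,g_k),$$
in which equal operations are collected. It is *proper* if it is a weighting.

A *weighted clone* over $C$ is a nonempty set $W$ of weightings of $C$ that is closed under nonnegative rational scaling, addition of weightings of equal arity, and proper superposition. It is a *rigid core* if the identity is the only unary operation in $C$.

A ternary operation $f$ is a *majority* operation if $f(y,x,x)=f(x,y,x)=f(x,x,y)=x$ identically. It is a *minority* operation if these three values are identically $y$. A *semiprojection* is a non-projection of arity at least $3$ that agrees with one fixed projection on all tuples having a repeated entry.

**Theorem** (Thapper and Živný [1, Theorem 5]). *Let $W$ be a weighted clone that is a rigid core and contains a positive weighting. Then $W$ contains a positive weighting whose support is one of the following:*

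- **(1)** *a set of binary idempotent operations that are not projections;*
- **(2a)** *a set of majority operations;*
- **(2b)** *a set of minority operations;*
- **(2c)** *a set of majority operations of total weight $2$ together with a set of minority operations of total weight $1$;*
- **(3)** *a set of $k$-ary semiprojections, for some $k\ge3$.*

## 2. Previous work and what is new

The theorem is a weighted analogue of Rosenberg's classification of minimal clones [2]. Creed and Živný [3] (see also [4]) proved a weaker version, in which a ternary support may be any mixture of majority operations, minority operations, semiprojections and Pixley operations. Finer classifications are known on two-element domains; see, for example, [5].

The only proof of the full theorem that I know of is the one in [1]. It starts from the Creed–Živný theorem and tracks eight types of ternary operation under composition. It then has four parts:

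1. A direct computation handles supports consisting only of Pixley operations.
2. Gordan's theorem eliminates Pixley operations from other supports. This needs an extremal argument that the dual system is infeasible, and a check that the resulting weighting is nonzero.
3. A second argument of the same kind eliminates semiprojections.
4. Two further constructions handle majority-to-minority ratios above and below $2:1$.

**What is new is the proof of the ternary case.** Two observations replace these four parts.

- A single linear statistic $\delta$ is examined before anything is eliminated. If it is ever nonzero, the theorem follows at once. Otherwise it shows that the support consists of semiprojections or contains a majority operation. It also forces the final ratio $2:1$.
- When a majority operation is present, all the elimination is done by the identity
$$\bigl(\alpha-E(I-B)\bigr)\,(I+B+B^2+\cdots)=\alpha\,(I+B+B^2+\cdots)-E,$$
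whose terms are defined below. This gives the required weighting explicitly.

The proof uses no duality theorem, no Galois connection and no table of types. It also does not assume the Creed–Živný theorem or any other cited result.

Several ingredients are known, and are reproved here. Lemma 1 is essentially [4, Lemma 6.4], and Lemma 2 is due to Świerczkowski [6]. The reduction to sharp operations is from [3], following [2]. The term that turns a Pixley operation into a majority operation is classical, going back to Pixley [7]. Cyclic symmetrisation and substitution of cyclic shifts occur in [1], and $\delta$ generalises a calculation in the last step of that proof. Iterated composition of weighted sums of maps was used for fractional polymorphisms in [8, 9]. The series itself plays the role of the fundamental matrix of an absorbing Markov chain.

## 3. Notation and two standard lemmas

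Fix a weighted clone $W$ over $C$. A *$C$-map* is a map $G=(g_1,\dots,g_k):D^\ell\to D^k$ with all $g_i\in C$. We write composition as juxtaposition and extend it bilinearly to formal sums of $C$-maps. This product is associative, and $\omega[g_1,\dots,g_k]=\omega G$. The identity map is denoted by $I$.

The *mass* of a formal sum is the sum of its coefficients. The mass of a product is the product of the masses.

Superposition with a tuple of projections is always proper, because it sends projections to projections. The first lemma says that improper superpositions may also be used, provided that their sum is a weighting.

**Lemma 1.** *Let $\omega\in W$ be $k$-ary, and let $X=\sum_{j=1}^n c_jG_j$, where the $c_j$ are nonnegative rationals and the $G_j:D^\ell\to D^k$ are $C$-maps. If $\omega X$ is a weighting, then $\omega X\in W$.*

*Proof.* Let $\pi_j:D^{nk}\to D^k$ select the $j$th block of $k$ coordinates. Then $\nu=\sum_jc_j\,\omega\pi_j$ lies in $W$. For $G=(G_1,\dots,G_n):D^\ell\to D^{nk}$ we have $\nu G=\omega X$. By hypothesis, this superposition of $\nu$ is proper. ∎

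An operation of arity at least $2$ is *sharp* if it is not a projection, but identifying any two of its variables gives a projection.

**Lemma 2.** *A sharp operation $f$ of arity $k\ge4$ is a semiprojection.*

*Proof.* For each pair $P$ of positions, choose an index $r(P)$ such that $f(a)=a_{r(P)}$ whenever the tuple $a$ is constant on $P$. The tuple $(0,0,1,\dots,1)$ shows that $r(\{1,2\})\in\{1,2\}$ and $r(\{3,4\})\in\{3,4\}$ cannot both hold. So there is a pair $P_0$ with $s:=r(P_0)\notin P_0$.

Let $u$ be $1$ at position $s$ and $0$ elsewhere. It is constant on $P_0$, so $f(u)=1$. Hence $r(P)=s$ for every pair $P$ avoiding $s$.

If $s\in P$, let $v$ be $1$ on $P$ and $0$ elsewhere. Since $k\ge4$, the tuple $v$ is constant on some pair avoiding $s$, so $f(v)=v_s=1$. Hence $r(P)\in P$, and we may take $r(P)=s$ here too. ∎

## 4. Proof of the theorem

### Step 1. Reduction to arity three

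Choose a positive weighting $\omega_0\in W$ of least arity $k$. Since $W$ is a rigid core, $k\ge2$. Let $F$ be the set of non-projections in the support of $\omega_0$.

Every $f\in F$ is sharp. Otherwise, identifying two variables of $f$ would give a non-projection $g$. The same identification in $\omega_0$ would give a $(k-1)$-ary member of $W$ with positive weight on $g$, because the negative terms remain projections and cannot cancel it. This contradicts the choice of $k$.

Scale $\omega_0$ so that the weights $p_f=\omega_0(f)$, for $f\in F$, sum to $1$. The projections then have total weight $-1$. Put
$$\sigma=(e_2,\dots,e_k,e_1),\qquad \hat f=(f,f\sigma,\dots,f\sigma^{k-1}),\qquad E=e_1+\dots+e_k .$$
Thus $E\hat f$ is the sum of the $k$ cyclic shifts of $f$, and it equals $E$ when $f$ is a projection. Summing the cyclic shifts of $\omega_0$ gives
$$\omega:=\sum_{i=0}^{k-1}\omega_0\sigma^i=\sum_{f\in F}p_f\,E\hat f-E\ \in W. \tag{A}$$

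The support of $\omega$ is a nonempty set of sharp operations. If $k=2$, this is case (1). If $k\ge4$, it is case (3), by Lemma 2. From now on, $k=3$.

### Step 2. One statistic

Write $x,y$ for the two binary projections. If a ternary operation $f$ is sharp or a projection, each entry of the list
$$f(y,x,x),\quad f(x,y,x),\quad f(x,x,y) \tag{L}$$
is $x$ or $y$. Let $d(f)$ be the number of entries equal to $y$. Permuting the variables of $f$ does not change $d(f)$.

Here $d=0$ means majority, $d=3$ means minority, and $d=1$ means projection or semiprojection. Operations with $d=2$ are called *Pixley operations*.

For a ternary $\mu\in W$ whose support consists of sharp operations, put $\delta(\mu)=\sum_f\mu(f)\,d(f)$. Since $\mu$ has mass zero,
$$\mu[y,x,x]+\mu[x,y,x]+\mu[x,x,y]=\delta(\mu)\,(y-x),$$
and this weighting lies in $W$.

Suppose that $\delta(\mu)\ne0$ for some such $\mu$. Then $W$ contains $y-x$ or $x-y$. By superposition, it contains $g-e_1$ for every ternary $g\in C$. Take any $f\in F$.

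- If $d(f)\ne2$, then $g=f$ gives case (2a), (2b) or (3).
- If $d(f)=2$, permute the variables of $f$ so that (L) reads $y,x,y$, and take $g=f(e_1,f,e_3)$. The list (L) for $g$ is $f(y,y,x),\ f(x,x,x),\ f(x,y,y)$, which is $x,x,x$. This gives case (2a).

We may therefore assume that
$$\delta(\mu)=0\quad\text{for every ternary }\mu\in W\text{ whose support consists of sharp operations.} \tag{Z}$$

For the weighting $\omega$ in (A), this says that $\sum_{f\in F}p_f\,d(f)=1$. So either $d(f)=1$ for all $f\in F$, or $d(f)=0$ for some $f\in F$. In the first case $\omega$ satisfies (3). We may thus assume that **$F$ contains a majority operation**.

### Step 3. The geometric series

Call an operation *pure* if it is a majority or a minority operation.

**Claim.** *If $h$ is pure and $f\in F$, then $h\hat f$ is pure.*

*Proof.* The triples $(y,x,x)$, $(x,y,x)$ and $(x,x,y)$ are cyclic shifts of one another. So $\hat f$ sends each of them to a rearrangement of the same list (L). On a list of $x$'s and $y$'s, the operation $h$ returns $x$ or $y$, independently of the order. Hence $h\hat f$ returns $x$ on all three triples, or $y$ on all three. ∎

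Split (A) as
$$\omega=\alpha-E(I-B),\qquad\text{where}\qquad \alpha=\sum_{f\in F\text{ pure}}p_f\,E\hat f,\qquad B=\sum_{f\in F\text{ not pure}}p_f\,\hat f .$$
Here $\alpha$ is a nonnegative combination of pure operations. The sum $B$ is nonnegative, and its mass $b$ is less than $1$ because $F$ contains a majority operation.

Since $D$ is finite, the real formal sums of $C$-maps $D^3\to D^3$ form a finite-dimensional algebra. Each $B^n$ is nonnegative and has mass $b^n$. Therefore
$$X=I+B+B^2+\cdots$$
converges, is nonnegative, and is the inverse of $I-B$. Its coefficients are rational, because they form the unique solution of the rational linear system $(I-B)X=I$.

Now put
$$\mu:=\omega X=\alpha X-E .$$
By the Claim and induction on $n$, each $\alpha B^n$ is a nonnegative combination of pure operations. Hence so is $\alpha X$. Also, $\mu$ has mass zero because $\omega$ does. Thus $\mu$ is a weighting whose support consists of pure operations of total weight $3$. By Lemma 1, $\mu\in W$.

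Let $t$ be the total weight of the minority operations in $\mu$. By (Z),
$$0=\delta(\mu)=3t-3 .$$
So the minority operations have total weight $1$ and the majority operations have total weight $2$. This is case (2c), and the theorem is proved. ∎

## 5. An example and a remark

**Example.** On $D=\{0,1\}$, let $q$ be the idempotent ternary operation that returns the negation of its first argument on nonconstant triples. This is a Pixley operation. Take $F=\{\mathrm{maj},q\}$, with both weights equal to $\tfrac12$. Then $\alpha=\tfrac32\,\mathrm{maj}$ and $B=\tfrac12\hat q$.

The map $\hat q$ complements every nonconstant triple, so $\hat q^{\,2}=I$ and $\mathrm{maj}\,\hat q$ is the minority operation $\mathrm{mnr}$. Hence
$$X=\tfrac43I+\tfrac23\hat q,\qquad \mu=2\,\mathrm{maj}+\mathrm{mnr}-e_1-e_2-e_3 .$$

**Remark.** The rigid-core hypothesis was used only to exclude $k=1$. The same proof therefore covers every weighted clone with a positive weighting, once one adds the case of a support consisting of unary non-projections.
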